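\documentclass[twocolumn,showpacs,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Is the scale factor so unimportant?\\
Exact limits of the critical indices in the Stratonovich renormalization scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The renormalization scheme that alternates Stratonovich transformations with rescalings by a factor $s$ is solved at large $s$. Ising and multicritical fixed points of every order are constructed, and each eigenvalue of the linearized transformation is found together with its amplitude. For the Ising class in $2<D<4$ dimensions we prove that $1/\nu=D-2+[\ln 3+o(1)]/\ln s$. Thus the 3D index $\nu$, which stays near $0.65$ in numerical work, tends to $1$. Its apparent constancy is explained by an expansion about $s=1$, where the first correction is of order $(\ln s)^4$.
\end{abstract}

\pacs{05.70.Fh, 05.10.Cc}

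\maketitle

Since Wilson's work \cite{Wilson}, critical indices have been obtained from the eigenvalues of a renormalization-group (RG) transformation linearized at a fixed point. One step lowers the cut-off by a factor $s>1$, and the eigenvalues are written as $s^y$. In an exact RG the exponents $y$ cannot depend on $s$, because two steps combine into a longer one. An approximate recursion has no such composition law, and its dependence on $s$ is a natural test of its reliability.

Rubtsov \cite{Rubtsov} built a recursion of this kind by alternating the Stratonovich transformation with the elimination of short waves. The scheme reduces to the mean-field approximation far from the transition. For the 3D Ising class he found numerically that $\nu(s)$ is nearly constant, and he selected $\nu\approx0.652$ at an extremum near $s=2.5$.

His limiting recursion for the potential coincides with that of the hierarchical model \cite{Dyson,Gallavotti,Meurice}. Its non-Gaussian fixed points have been constructed near the upper critical dimension \cite{BS,CE,GK}, for $s^3=2$ in three dimensions \cite{KW}, and in the limit $s\to1$ \cite{Felder}. In that limit the recursion becomes Polchinski's equation in the local potential approximation.

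The indices are known from $\varepsilon$ expansions and from numerical work \cite{PPW,GS}. In 3D one has $\nu=0.649561774$ at $s\to1$ \cite{BJL} and $\nu=0.649570365$ at $s^3=2$ \cite{GMO}. Litim \cite{Litim}, in the study closest to ours, compared the values at $s=1$, $2^{1/3}$ and $2$. He noted a very small increase and left larger $s$ unexplored. We know of no explanation of this smallness, and of no result on the indices at large $s$ and fixed $D$.

In this paper, we treat both ends of the range of $s$ analytically. At large $s$ we determine the whole spectrum, with proofs, for the Ising class and for multicritical points of every order. No expansion in the dimensionality is used. Near $s=1$ we show, as an identity of power series, that the first three orders in $\ln s$ cancel.

In units where the temperature and the mean dispersion equal unity, the recursion for an even potential $U$ reads
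\begin{eqnarray}
e^{-F(f)}&\propto&\int e^{-U(x)-(x-f)^2/2}\,dx,\quad F(0)=0,\nonumber\\
U^{(1)}(x)&=&NF(\rho x).\label{rec}
\end{eqnarray}
Here $N=s^D$, $\rho=s^{-a}$ and $a=(D-2)/2>0$, so that $N\rho^2=s^2$. Let $\mu\propto e^{-U-x^2/2}dx$ be the normalized single-site measure, and let $\langle\cdot\rangle$ denote its average. Then
\[
F=f^2/2-K,\qquad K=\ln Z,\qquad Z(f)=\langle e^{fx}\rangle .
\]
The linearization at a fixed point is
\begin{equation}\label{lin}
(Lu)(y)=N\int u(x)\,e^{\rho xy-K(\rho y)}\mu(dx),
\end{equation}
which is symmetric in $L^2(e^{K(\rho x)}\mu)$. We keep the constant eigenfunction, with $\lambda_0=N$. The even eigenvalues are denoted by $\lambda_0\ge\lambda_2\ge\dots$ and the odd ones by $\lambda_1\ge\lambda_3\ge\dots$. We write $\lambda_j=s^{y_j}$. For the Ising class $\nu=1/y_2$, and $\omega=-y_4$ is the correction-to-scaling exponent.

The large-$s$ fixed points are described by Gaussian quadrature. Let ${\rm He}_k$ be the monic Hermite polynomial, and let $\gamma_k$ be the Gauss--Hermite probability measure on its $k$ zeros $\xi_i$. The standard normal average of a smooth function $\varphi$ exceeds its $\gamma_k$ average by $b\,\varphi^{(2k)}$, taken at some point, where $b=k!/(2k)!$ \cite{Szego}. Taking $\varphi=e^{fx}$ and $\varphi=x^n$, we see that the function $F$ of $\gamma_k$ obeys
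\begin{equation}\label{Fk}
F(f)>0\ \ (f\ne0),\qquad F=bf^{2k}+O(f^{2k+2}).
\end{equation}

Fix $k\ge2$ and $2<D<2k/(k-1)$. Then $G=N\rho^{2k}\to\infty$ as $s\to\infty$. We say that a family of even fixed points is \emph{of type $k$} if, with $P=U/G+{\rm const}$, the following hold as $s\to\infty$:

(i) $P\to b\,{\rm He}_k^2$ in $C^2$ on bounded intervals;

(ii) $P\ge cx^2$ for $|x|\ge R$;

(iii) $\mu\to\gamma_k$ weakly.

\noindent Here and below, $c$ and $R$ are positive constants independent of $s$, and $\simeq$ means that the ratio of the two sides tends to one. Our main result consists of three statements.

(A) \emph{For any family of type $k$, and each fixed $j=qk+r$ with $0\le r<k$,}
\begin{equation}\label{main}
\lambda_j\simeq\frac{q!\,r!}{j!}\left[\frac{(2k)!}{2\,k!}\right]^q s^{\,D-ra-q(D-ka)} .
\end{equation}

(B) \emph{For $2<D<4$, every family of non-Gaussian fixed points with $U$ convex as a function of $x^2$ is of type $2$.}

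(C) \emph{A family of type $k$ exists for every $k\ge2$ and $2<D<2k/(k-1)$. For $k=2$ it can be chosen convex in $x^2$.}

The class in (B) contains the $\phi^4$ potentials and the first iterate of the Ising measure. It is closed under limits, and we show below that (\ref{rec}) preserves it. So (B) covers any non-Gaussian fixed point that can be reached from these initial data.

We begin with (A). By (i), $P$ has nondegenerate minima $x_i\to\xi_i$. By (iii) and Laplace's method, the differences between the numbers $GP(x_i)$ stay bounded. Normalize $\min P=0$ and put
\[
H(x)=\prod_i(x-x_i),\quad \delta=\frac1{2bG},\quad z=\frac{H(x)}{\sqrt\delta}.
\]
Near $x_i$ we have $G[P-P(x_i)]\simeq z^2/2$, with the same coefficient in every well. Moreover, $P\ge cH^2$ near the minima, and $P\ge c(1+x^2)$ away from them.

Therefore $\langle z^{2n}e^{x^2}\rangle$ is bounded for each $n$. The pair $(x,z)$ converges, with all mixed moments, to an independent pair $(\xi,\zeta)$, where $\xi$ has the law $\gamma_k$ and $\zeta$ is standard normal. The same holds for the measure $\tilde\mu=e^{-K(\rho x)}\mu$, since $K(\rho x)$ is nonnegative and tends to zero locally uniformly.

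Let $h_j$ be the squared distance in $L^2(\tilde\mu)$ from $x^j$ to the polynomials of lower degree. Use the basis $z^lx^i$, $0\le i<k$, ordered by the degree $lk+i$. Its element of degree $j$ is $z^qx^r$, with leading coefficient $\delta^{-q/2}$. Each finite Gram matrix of this basis tends to that of the functions $\zeta^l\xi^i$, which is nonsingular.

In the limit, the component of $\zeta^q\xi^r$ orthogonal to the preceding elements is ${\rm He}_q(\zeta){\rm He}_r(\xi)$. Its squared norm is $q!\,r!$, because the quadrature is exact up to degree $2k-1$. Hence
\begin{equation}\label{hj}
h_j\simeq\delta^q\,q!\,r!\,.
\end{equation}

The substitution $v=e^{K(\rho x)}u$ maps $L/N$ unitarily to the operator $T$ with kernel $e^{\rho xy}$ on $L^2(\tilde\mu)$. It is positive and of trace class, and
\begin{equation}\label{T}
(v,Tv)=\sum_{i\ge0}\frac{\rho^i}{i!}\,(v,x^i)^2 .
\end{equation}
We estimate its eigenvalues $t_j=\lambda_j/N$ within one parity sector. The argument is of the kind used for nearly flat kernel matrices \cite{BU}, but our measure degenerates as well.

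Take a unit vector $v$ of the parity of $j$, orthogonal to the polynomials of degree less than $j$. The terms $i<j$ in (\ref{T}) vanish, and the term $i=j$ is at most $\rho^jh_j/j!$. For $i=j+n$, interpolate $x^i$ at the $j$ zeros, counted with multiplicity, of
\[
\Pi=H^q(x-x_1)\cdots(x-x_r).
\]
The error is $\Pi$ times a divided difference, so it is at most $\binom{j+n}{j}(R+|x|)^n|\Pi|$ if $R>\max|x_i|$. Since $\binom{j+n}{j}\le2^{j+n}$, the terms with $n\ge1$ add up to at most
\[
\frac{(2\rho)^j}{j!}\int\Pi^2\left[e^{2\rho(R+|x|)^2}-1\right]d\tilde\mu=O(\rho^{j+1}\delta^q).
\]
The minimax principle and (\ref{hj}) now give
\begin{equation}\label{up}
t_j\le[1+O(\rho)]\,\rho^jh_j/j!\,.
\end{equation}

For the opposite bound, drop the terms $i>j$ from (\ref{T}). This can only lower the eigenvalues. The product of the remaining nonzero eigenvalues is a Gram determinant, so
\[
\prod t_i\ge\prod\rho^ih_i/i!\,,
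\]
where both products run over $i\le j$ of the parity of $j$. Applying (\ref{up}) to the factors $i<j$, we get $t_j\simeq\rho^jh_j/j!$. Together with (\ref{hj}), this is (\ref{main}).

Now, let us prove (B). Convexity classes of this sort go back to Ref.~\cite{EMN}. Write $V=U+x^2/2=W(x^2/2)$ with $W$ convex, so that $Q(x)=V'(x)/x$ is nondecreasing in $|x|$. We use Stein's kernel \cite{Stein},
\[
S(x)=\int_0^\infty e^{W(x^2/2)-W(x^2/2+t)}\,dt .
\]
It is nonincreasing in $|x|$. It also satisfies $(Se^{-V})'=-xe^{-V}$, whence $\langle x\varphi\rangle=\langle S\varphi'\rangle$. Consequently
\begin{equation}\label{M}
M(f)\equiv\frac{K'(f)}f=\frac{\langle S\cosh fx\rangle}{\langle\cosh fx\rangle}.
\end{equation}
For $f_2>f_1\ge0$ the ratio $\cosh f_2x/\cosh f_1x$ increases with $|x|$. So $M$ is nonincreasing in $|f|$, and $F$ is convex in $f^2$. This proves that the class is preserved.

Put $\sigma^2=\langle x^2\rangle=M(0)$ and $\kappa=3\sigma^4-\langle x^4\rangle$. Then $K\le\sigma^2f^2/2$. Expansion of (\ref{M}) gives
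\begin{eqnarray}
\Delta(f)&\equiv&\sigma^2-M(f)=\frac{f^2\chi(f)}{Z(f)},\label{Delta}\\
\chi(f)&=&-\sum_{n\ge1}{\rm Cov}(S,x^{2n})\frac{f^{2n-2}}{(2n)!}.\nonumber
\end{eqnarray}
All coefficients of $\chi$ are nonnegative, and $\chi(0)=\kappa/6$. Moreover $\kappa>0$, because $S$ is constant only for a Gaussian measure. The fixed-point equation becomes
\begin{equation}\label{Q}
Q(x)=1+s^2-s^2M(\rho x).
\end{equation}

The first step is to show that $\sigma\to1$. By (\ref{Q}), $Q_\infty=\sup Q$ is finite. Since $S\ge1/Q_\infty$, we also have $M\ge1/Q_\infty$. Thus $Q_\infty\le1+s^2-s^2/Q_\infty$, which forces $Q_\infty\le s^2$. Integration by parts gives $\langle x^2Q\rangle=1$. Hence $\sigma^2\ge s^{-2}$, and
\begin{equation}\label{vir}
\langle x^2M(\rho x)\rangle=\sigma^2+(\sigma^2-1)/s^2 .
\end{equation}
The left side is less than $\sigma^4$. Therefore $(\sigma^2-1)(\sigma^2-s^{-2})>0$, and so $\sigma>1$.

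For an upper bound, note that $K'$ is increasing and that $K'(f)\ge\sigma^2f/Z(f)$ for $f\ge0$. This gives $K'(f)\ge\sigma\psi(\sigma f)$, where $\psi(t)=te^{-t^2/2}$ for $t\le1$ and $\psi(t)=\psi(1)$ for $t\ge1$. With $X=|x|/\sigma$ and $J=\rho\sigma^2$, Eq.~(\ref{vir}) yields
\[
\langle X\psi(JX)\rangle\le\rho(1+s^{-2}).
\]
Since $\langle X^2\rangle=1$ and $\langle X^4\rangle\le3$, the Paley--Zygmund inequality shows that $X\ge1/2$ with probability at least $3/16$. Thus $J\to0$. Next, $\psi(t)\ge t-t^3/2$ gives $J(1-3J^2/2)\le\rho(1+s^{-2})$. Hence $\sigma^2=J/\rho\to1$.

The second step is to show that $\mu$ concentrates. For $0\le\sigma f\le1$ we have $(f^2/Z)'=(f/Z)(2-fK')\ge f/\sqrt e$. By (\ref{Delta}), $\Delta'\ge\kappa f/10$ in this range, and $\Delta'\ge0$ for larger $f$. Put $Y=\min[x^2,(\rho\sigma)^{-2}]$. As $G=s^2\rho^2$ for $k=2$, Eq.~(\ref{Q}) shows that $Q-G\kappa Y/20$ is nondecreasing in $|x|$. So is $x^2-Y$.

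Let a hat refer to the probability measure $x^2\mu/\sigma^2$. The identities $\langle x^2Q\rangle=1$ and $\langle x^4Q\rangle=3\sigma^2$ determine the covariance of $Q$ and $x^2$ in this measure. Since nondecreasing functions are positively correlated,
\begin{equation}\label{cov}
\frac{\kappa}{\sigma^4}=\widehat{\rm Cov}(Q,x^2)\ge\frac{G\kappa}{20}\,\widehat{\rm Var}\,Y .
\end{equation}
The unknown $\kappa>0$ cancels, and $\widehat{\rm Var}\,Y\le20/G\to0$.

The bound $K\le\sigma^2f^2/2$ makes the measures tight, with convergence of all moments along convergent subsequences. Any limit has unit variance and, by (\ref{cov}), is supported on a set $\{0,\pm x_0\}$. But the density of $|x|$ is unimodal, because $Q$ is monotone. It therefore cannot produce separate atoms at $0$ and $x_0$. The limit is $\gamma_2=(\delta_1+\delta_{-1})/2$, which proves (iii). Unimodality also implies that the positive minimum of $V$ tends to $1$.

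It follows that $K\to\ln\cosh f$ locally uniformly, with all derivatives. Hence $U/G=\alpha_sx^2+x^4/12+o(1)$ in $C^2$ on bounded intervals, with some coefficient $\alpha_s$. The position of the minimum forces $\alpha_s\to-1/6$, which gives (i). Condition (ii) follows from (i) and convexity in $x^2$. This proves (B).

It remains to prove (C). For a smooth even $F$ with $F(0)=0$, write
\[
F=\sum_{n=1}^{k-1}c_nf^{2n}+f^{2k}E_F(f).
\]
Let $C_0=1+\int e^{x^2}d\gamma_k$. Let $\cal M$ consist of the even probability measures with $\langle e^{x^2}\rangle\le C_0$ whose distance from $\gamma_k$, in a metric of weak convergence, is at most $\eta$. This set is compact, and the map $\mu\mapsto F_\mu$ into $C^\infty(\mathbb R)$ is continuous on it. The closed convex hull $\cal F$ of its image is therefore compact.

On $\cal M$ we have $F\ge f^2/4-\ln C_0$. Together with (\ref{Fk}), this shows that for small $\eta$
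\begin{eqnarray}
&&E_F\ge c\ \ (|f|\le1),\qquad F\ge cf^2\ \ (|f|\ge1),\nonumber\\
&&\textstyle\sum_n|c_n|\le c/2 .\label{bounds}
\end{eqnarray}
These inequalities extend to $\cal F$.

The numbers $c_n$ fix the moments up to order $2k-1$. For $p$ in a small closed ball ${\cal B}\subset\mathbb R^{k-1}$ about zero, let $\gamma(p)$ be the $k$-point Gauss rule whose moments correspond to $c_n=p_n$. It exists and is continuous in $p$, because the Hankel matrix of the moments stays positive definite. It is even, and $\gamma(0)=\gamma_k$. We take $\cal B$ so small that every $\gamma(p)$ satisfies both constraints of $\cal M$ strictly. Denote the nodes by $x_i$ and the weights by $w_i$, and let $H=\prod(x-x_i)$.

Given $(F,p)\in{\cal F}\times{\cal B}$, put $e_n(f)=f^2\min(f^2,1)^{n-1}$ and
\begin{eqnarray}
\tilde F&=&F+\sum_{n=1}^{k-1}(\rho^{2k-2n}a_n-c_n)\,e_n,\nonumber\\
P(x)&=&a_0+\rho^{-2k}\tilde F(\rho x).\nonumber
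\end{eqnarray}
For $|x|\le1/\rho$ this is $P=\sum_{n<k}a_nx^{2n}+x^{2k}E_F(\rho x)$. The coefficients $a_0,\dots,a_{k-1}$ are uniquely fixed by the Hermite interpolation conditions
\[
P'(x_i)=0,\qquad GP(x_i)=-x_i^2/2-\ln|w_iH'(x_i)| .
\]
The interpolating polynomial is even by symmetry.

The following statements hold as $s\to\infty$, uniformly on the compact set ${\cal F}\times{\cal B}$. The $a_n$ stay bounded, and $P\to E_F(0)H^2$ in $C^2$ on bounded intervals. The bounds (\ref{bounds}) give (ii), the first one for $|x|\le1/\rho$ and the other two beyond. By Laplace's method, the normalized measure $\mu'\propto e^{-GP-x^2/2}dx$ tends to $\gamma(p)$, together with its average of $e^{x^2}$. In particular, $\mu'\in\cal M$ and $c_n(F_{\mu'})-p_n\to0$.

Consequently, for large $s$ the continuous map
\[
F\mapsto F_{\mu'},\qquad p_n\mapsto p_n-c_n(F_{\mu'})+\rho^{2k-2n}a_n
\]
sends ${\cal F}\times{\cal B}$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. There $F=F_{\mu'}$ and $c_n=\rho^{2k-2n}a_n$. Thus $\tilde F=F$, and $GP=NF(\rho x)+{\rm const}$ solves (\ref{rec}). The second component of the map is $o(1)$, so $p\to0$. Hence $\mu'\to\gamma_k$ and $E_F(0)\to b$, and (i)--(iii) hold.

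For $k=2$, restrict $\cal F$ to the functions convex in $f^2$. This subset is closed and convex, and it contains $f^2/2-\ln\cosh f$. It is invariant by (\ref{M}), because $e_1=f^2$. The proof of (C) is complete.

Let us discuss the spectrum. The exponent in (\ref{main}) is positive for $q\le1$ and negative for $q\ge2$. So for large $s$ exactly $2k$ eigenvalues exceed unity, and none equals unity. Apart from the constant, $k-1$ of them are even, as they should be at a critical point of order $k$.

An exact check is available. Differentiating (\ref{rec}) shows that $U'$ is an eigenfunction with eigenvalue $1/\rho$. For $j=2k-1$ the factorials in (\ref{main}) cancel and give just this value. In 3D it equals $s^{1/2}$, a third growing mode besides the two counted in Ref.~\cite{Rubtsov}. It is a mere shift of the field, so the scaling picture is unaffected.

For the Ising class, (A) and (B) give $\lambda_{2q}\simeq3^qs^{D-2q}/(2q-1)!!$. In particular,
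\begin{eqnarray}
1/\nu&=&D-2+[\ln3+o(1)]/\ln s,\label{nu}\\
\omega&=&4-D-[\ln3+o(1)]/\ln s.\nonumber
\end{eqnarray}
The limits $y_{2q}=D-2q$ are the exponents of the spherical model, although the field has one component and its measure tends to the Ising one. In 3D they are also the values reported for very soft cut-offs in functional flows \cite{Litim}. Table~\ref{tab} compares the limit with earlier results.

\begin{table}
\caption{\label{tab}Indices of the recursion (\ref{rec}) for $D=3$, where $\beta=\nu/2$. The first three columns of values are from Refs.~\cite{BJL,GMO,Rubtsov}, the fourth follows from Eq.~(\ref{nu}), and the last is from Ref.~\cite{Has}.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Index&$s\to1$&$s=2^{1/3}$&$s=2.5$&$s\to\infty$&3D Ising\\
$\nu$&0.649562&0.649570&0.652&1&0.630\\
$\beta$&0.324781&0.324785&0.326&1/2&0.326\\
$\omega$&0.655746&0.655736&--&1&0.83\\
\end{tabular}
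\end{ruledtabular}
\end{table}

Now, we explain why so large a change was not visible at moderate $s$. Let $\tau=\ln s$. Define $B(t)=B_0e^{-Dt}$ for $0\le t<\tau$, continue it periodically, and choose $B_0$ so that its time average is $\overline B=1$. Consider the flow
\begin{equation}\label{flow}
\dot u=u''-B(t)u'^2-axu'+Du .
\end{equation}
With $u=e^{Dt}w(t,e^{-at}x)$ it becomes $\dot w=e^{-2at}(w''-B_0w'^2)$ during the first period. Hence $e^{-B_0w}$ is convolved with a Gaussian of variance $v_0=(1-\rho^2)/a$. So the period map of (\ref{flow}) is exactly (\ref{rec}) for $U(x)=B_0u(\sqrt{v_0}\,x)$, up to an additive constant. All dependence on $s$ is now contained in the oscillation of $B$.

Let $\theta$ be the primitive of $B-1$ with zero mean. Then
\[
\theta=-\frac D2\left[\left(t-\frac\tau2\right)^2-\frac{\tau^2}{12}\right]+O(\tau^3),
\]
and $\overline{\theta^2}=D^2\tau^4/720+O(\tau^5)$. Make the substitution
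\[
x=y+2\theta v'(y),\qquad u(x)=v(y)+\theta v'(y)^2 .
\]
It gives $u'=v'$, $u''=v''/(1+2\theta v'')$ and $\dot u=\dot v-\dot\theta v'^2$. Since $D-2a=2$, Eq.~(\ref{flow}) turns into
\begin{eqnarray}
\dot v&=&\frac{v''}{1+2\theta v''}-(1-2\theta)v'^2-ayv'+Dv\nonumber\\
&=&{\cal X}(v)+2\theta(v'^2-v''^2)+4\theta^2v''^3+O(\tau^6).\nonumber
\end{eqnarray}
Here ${\cal X}(v)=v''-v'^2-ayv'+Dv$ is the Polchinski flow.

The remaining oscillations are removed by averaging \cite{BM}. Consider a term $p(t){\cal Y}(v)$ with $\overline p=0$ and $p=O(\tau^n)$, $n\ge2$. Let $p_1=O(\tau^{n+1})$ be the primitive of $p$ with zero mean. The substitution $v\to v+p_1{\cal Y}(v)$ replaces this term by $p_1$ times the Lie bracket of $\cal X$ and $\cal Y$, which again has zero mean. All other new terms are $O(\tau^5)$. After the steps $n=2,3,4$ only the mean of $\theta^2$ survives:
\begin{equation}\label{eff}
\dot v={\cal X}(v)+\frac{D^2(\ln s)^4}{180}\,v''^3+O(\tau^5).
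\end{equation}
All substitutions are periodic in $t$, so the period map of (\ref{eff}) is conjugate to (\ref{rec}). The cancellation resembles the one behind the Takahashi--Imada correction to the Trotter formula \cite{TI}.

Equation (\ref{eff}) is an identity between formal series in $\tau$. At any finite order of the $\varepsilon$ expansion only finitely many couplings occur \cite{PPW}. The series are then Taylor series, and the equations for the fixed point and the exponents remain nondegenerate at $\tau=0$. So every coefficient in the $\varepsilon$ expansion of every $y_j$ differs from its value at $s=1$ by $O(\ln^4s)$. At fixed $D$, the conclusion $y_j(s)=y_j(1)+O(\ln^4s)$ is ordinary perturbation theory about a nondegenerate fixed point. We have not bounded its remainder.

As a check, take $D=4-\varepsilon$ and keep $s$ arbitrary. After rescaling $x$ and $u$, put $u=\sum g_n{\rm He}_n$ in (\ref{flow}). The terms needed for $\nu$ at order $\varepsilon^2$ are
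\begin{eqnarray}
\dot g_2&=&2g_2-B(288g_4^2+48g_2g_4+4g_2^2),\nonumber\\
\dot g_4&=&\varepsilon g_4-Bg_4(144g_4+16g_2+2880g_6),\nonumber\\
\dot g_6&=&-2g_6-16Bg_4^2 .\nonumber
\end{eqnarray}
To leading order $g_4=g\equiv\varepsilon/144$, and the Fourier coefficients of $B$ are $4/(4+i\Omega_n)$, with $\Omega_n=2\pi n/\tau$. The periodic solution has $\overline{Bg_2}=288g^2\Phi$ and $\overline{Bg_6}=-16g^2\Phi$, where
\[
\Phi=\sum_{n\in\mathbb Z}\frac{32}{(16+\Omega_n^2)(4+\Omega_n^2)}
=\frac\tau3(2\coth\tau-\coth2\tau).
\]
Averaging $\dot g_4/g_4$ gives $48\overline{Bg_4}=\varepsilon/3+13824g^2\Phi$. In the thermal mode the ratio $\ell=\delta g_4/\delta g_2$ obeys $\dot\ell=-2\ell-16gB$, so $\overline{B\ell}=-16g\Phi$. Then
\begin{eqnarray}
1/\nu&=&2-48\overline{Bg_4}-8\overline{Bg_2}-576g\overline{B\ell}+O(\varepsilon^3)\nonumber\\
&=&2-\varepsilon/3-\varepsilon^2\Phi/3+O(\varepsilon^3).\label{eps}
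\end{eqnarray}
This coefficient could also be generated by the methods of Refs.~\cite{CE,PPW}.

For small $\tau$ we find $\Phi=1/2+2\tau^4/45+\dots$, with no $\tau^2$ term. Equation (\ref{eff}) gives the same result. A term $\Lambda v''^3$ adds $20736\Lambda g_4^3$ to $\dot g_4$ and $3456\Lambda g_4^2g_2$ to $\dot g_2$. This shifts $1/\nu$ by $-\Lambda\varepsilon^2/6$, and $\Lambda=4\tau^4/45$.

The leading shift of $\nu$ is therefore $\varepsilon^2\ln^4s/270$. At $\varepsilon=1$ and $s^3=2$ this is $1.1\times10^{-5}$, while the published values differ by $0.86\times10^{-5}$. Scaling the published difference by $\ln^4s$ gives the estimate $\nu(2.5)\approx0.652$, which is Rubtsov's value. The series for $\Phi$ also shows that $\nu$ increases strictly with $s$ at order $\varepsilon^2$. At this order the only stationary point is $s=1$.

We conclude that the near constancy of $\nu(s)$ comes from a fourth-order stationary point at $s=1$ and does not persist. At large $s$ the scheme is solvable, with the spectrum (\ref{main}), and its Ising exponents tend to those of the spherical model. The realistic indices belong to the neighbourhood of the continuous limit. We have not proved that $\nu(s)$ is monotone in 3D, so a local extremum at intermediate $s$ is not rigorously excluded.

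\begin{thebibliography}{99}
\bibitem{Wilson} K. G. Wilson, Phys. Rev. B {\bf 4}, 3174, 3184 (1971).
\bibitem{Rubtsov} A. N. Rubtsov, \emph{Is the mean-field approximation so bad?}, arXiv preprint (January 2002).
\bibitem{Dyson} F. J. Dyson, Commun. Math. Phys. {\bf 12}, 91 (1969); G. A. Baker, Phys. Rev. B {\bf 5}, 2622 (1972).
\bibitem{Gallavotti} G. Gallavotti, Mem. Accad. Lincei {\bf 15}, 23 (1978).
\bibitem{Meurice} Y. Meurice, J. Phys. A {\bf 40}, R39 (2007); hep-th/0701191.
\bibitem{BS} P. M. Bleher and Ya. G. Sinai, Commun. Math. Phys. {\bf 45}, 247 (1975).
\bibitem{CE} P. Collet and J.-P. Eckmann, Lecture Notes in Physics, Vol. 74 (Springer, 1978).
\bibitem{GK} K. Gaw\c{e}dzki and A. Kupiainen, Commun. Math. Phys. {\bf 89}, 191 (1983).
\bibitem{KW} H. Koch and P. Wittwer, Commun. Math. Phys. {\bf 106}, 495 (1986); {\bf 164}, 627 (1994).
\bibitem{Felder} G. Felder, Commun. Math. Phys. {\bf 111}, 101 (1987).
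\bibitem{PPW} K. Pinn, A. Pordt, and C. Wieczerkowski, J. Stat. Phys. {\bf 77}, 977 (1994); hep-lat/9402020.
\bibitem{GS} J. G\"ottker-Schnetmann, cond-mat/9909418.
\bibitem{BJL} C. Bervillier, A. J\"uttner, and D. F. Litim, Nucl. Phys. B {\bf 783}, 213 (2007); hep-th/0701172.
\bibitem{GMO} J. J. Godina, Y. Meurice, and M. B. Oktay, Phys. Rev. D {\bf 59}, 096002 (1999).
\bibitem{Litim} D. F. Litim, Phys. Rev. D {\bf 76}, 105001 (2007); arXiv:0704.1514.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (AMS, 1975).
\bibitem{BU} S. Barthelm\'e and K. Usevich, SIAM J. Matrix Anal. Appl. {\bf 42}, 17 (2021).
\bibitem{EMN} R. S. Ellis, J. L. Monroe, and C. M. Newman, Commun. Math. Phys. {\bf 46}, 167 (1976).
\bibitem{Stein} C. Stein, \emph{Approximate Computation of Expectations} (IMS, 1986).
\bibitem{Has} M. Hasenbusch, Phys. Rev. B {\bf 82}, 174433 (2010).
\bibitem{BM} N. N. Bogoliubov and Y. A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations} (Gordon and Breach, 1961).
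\bibitem{TI} M. Takahashi and M. Imada, J. Phys. Soc. Jpn. {\bf 53}, 3765 (1984).
\end{thebibliography}

\end{document}
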